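# Least squares superposition codes: the exact cost of a finite section size, and optimal reliability near capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barron and Joseph proved that sparse superposition codes with $L$ sections of size $B\ge L^{a}$ have error probability $e^{-cn(C-R)^2}$ under least squares decoding, provided $a$ exceeds an explicit number $a_v$. They did not show that $c$ is optimal. We remove every relation between $B$ and $L$ and find the exact exponent near capacity. It is $n(C-\delta_B-R)^2/(2V)$, where $\delta_B=B^{-1/a_v+o(1)}$ is computed with its leading constant. A matching lower bound holds for every decoder. The normal approximation holds with $B=L^a$ if and only if $a\ge a_v/2$. With rescaled codewords and outer parity checks, polynomial-size dictionaries match the best possible Gaussian channel codes to within $O(1)$ nats. They also attain the channel's reliability function on an interval of rates below capacity.

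## 1. Setting and previous results

Logarithms are natural, $|\cdot|$ is the Euclidean norm, and $Q$ is the standard normal tail function. Fix the signal-to-noise ratio $v>0$ and put
$$C=\tfrac12\log(1+v),\quad p=\frac v{1+v},\quad b=\log B,\quad R=\frac{Lb}{n},\quad \Delta=C-R .$$

The dictionary consists of independent vectors $X_{\ell j}\sim N(0,I_n/L)$, for $\ell\in[L]$ and $j\in[B]$. For a word $s\in[B]^L$ let $X_s=\sum_\ell X_{\ell s_\ell}$. We treat two codes together.

| Code | Codeword $x_s$ | $V$ |
|---|---|---|
| plain (the code of [1]) | $\sqrt v\,X_s$ | $v/(1+v)$ |
| spherical | $\sqrt{nv}\,X_s/\lvert X_s\rvert$ | $v(v+2)/(2(1+v)^2)$ |

A uniformly random word $s^*$ is sent. Write $X_*=X_{s^*}$ and $x_*=x_{s^*}$. The receiver knows the dictionary and sees $Y=x_*+Z$, where $Z\sim N(0,I_n)$. Least squares returns a word $\hat s$ minimizing $|Y-x_s|$. The number of mistakes is the Hamming distance $d(\hat s,s^*)$. Probabilities include the randomness of the code.

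Some statements allow an **outer code**. Then $B$ is a power of two, and words are identified with binary strings. The message set is a uniformly random affine subspace with $M$ elements, independent of the dictionary, and least squares searches over that set. The redundancy is $r=\log(B^L/M)$. Without an outer code, $M=B^L$.

### Best previously known results

**Least squares.** Barron and Joseph [1, Theorem 5] assume $B=L^a$ with $a\ge a_{v,L}$. At $R=C$, the number $a_{v,L}$ tends to an explicit limit $a_v>1$, which is about $16/v^2$ for small $v$. For $0<\Delta\le1$ they prove
$$P[d(\hat s,s^*)\ge\alpha L]\le 2L\exp\{-cn\min(\alpha,\Delta^2)\}.$$
In the explicit bound of the journal version [2], restated in [4, Theorem 1], the quadratic part of the exponent is asymptotic to $n\Delta^2/(8v)$. Takeishi, Kawakita and Takeuchi [3] and Takeishi and Takeuchi [4] extended the theorem to Bernoulli and binomial dictionaries, with the same section size and slightly weaker exponents. The monograph [5, Chapter 2] notes that the constant is weaker than that of Shannon's random code.

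**Fixed section size.** Barbier and Krzakala [6] computed the decoding threshold for fixed $B$ and $L\to\infty$ by the replica method, and found that it tends to $C$ as $B\to\infty$. Rigorous work on the associated potential includes [7, 8]. I know of no earlier proof of the speed of this convergence.

**Arbitrary codes.** Among all codes with $|x|^2\le nv$ and block error probability $\epsilon\in(0,1)$, the largest size satisfies [9, 10]
$$\log M^*=nC-\sqrt{nV}\,Q^{-1}(\epsilon)+\tfrac12\log n+O(1),\tag{1}$$
with the spherical value of $V$. With the same $V$, the best error probability is $\exp\{-(1+o(1))n\Delta^2/(2V)\}$ when $\Delta\downarrow0$ and $n\Delta^2\to\infty$ [11]. At a fixed rate, no code has an exponent larger than Shannon's sphere-packing exponent $E_{\rm sp}$ [12].

## 2. New results

Define
$$\rho=\frac p{2C}\in(0,1),\qquad \theta=\min\Big\{1,\frac{1-\rho}{2\rho}\Big\},\qquad \gamma=\theta-\rho\theta(1+\theta).$$
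Thus $\gamma=1-2\rho$ for $\rho\le1/3$, and $\gamma=(1-\rho)^2/(4\rho)$ for $\rho\ge1/3$. Comparison with [1, Lemma 4] at $R=C$ gives $\gamma=1/a_v$. Put
$$\delta_B=\frac{C D_B}{b},\qquad
D_B=B^{-\gamma}\times\begin{cases}1/2,&\rho<1/3,\\ 1/4,&\rho=1/3,\\ \dfrac{\pi}{\theta(1+\theta)\sin(\pi\theta)\sqrt{4\pi\rho b}},&\rho>1/3.\end{cases}$$

Define $\zeta$ and $\alpha_B$ by
$$(\gamma+4\zeta)C=\frac{(v-2C)^2}{8v},\qquad \alpha_B=B^{-\gamma-\zeta}.\tag{2}$$
We have $\zeta>0$. Indeed, $\gamma C\le(2C-p)^2/(8p)$. The inequality $(2C-p)/\sqrt p<(v-2C)/\sqrt v$ is equivalent to $2C<\sqrt{vp}=2\sinh C$, which holds. Hence $\alpha_B=o(\delta_B)$.

Theorems 1 and 2 and Corollary 3 hold for both codes, each with its own $V$.

**Theorem 1 (exact exponent).** Use no outer code.

(a) For each $\eta\in(0,1)$ there are $B_0,K,c>0$, depending only on $v$ and $\eta$, with the following property. For all $n,L,B,\alpha$ with $B\ge B_0$, $\Delta\ge(1+\eta)\delta_B$ and $\alpha_B\le\alpha\le1$, least squares satisfies
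$$P[d(\hat s,s^*)\ge\alpha L]\le K\exp\Big\{-(1-\eta)\frac{n(\Delta-(1+\eta)\delta_B)^2}{2V}\Big\}+Ke^{-cn\alpha}.$$

(b) Suppose $B\to\infty$, $0<\Delta\to0$, $n\Delta^2\to\infty$ and $\limsup\delta_B/\Delta<1$. Then every decoder satisfies
$$P[d(\hat s,s^*)\ge L/4]\ge\exp\Big\{-(1+o(1))\frac{n(\Delta-\delta_B)^2}{2V}\Big\}.$$

In the regime of (b), if $\alpha_B\le\alpha\le1/4$ and $\alpha/\Delta^2\to\infty$, least squares therefore has
$$-\log P[d(\hat s,s^*)\ge\alpha L]\sim\frac{n(\Delta-\delta_B)^2}{2V}.$$

When $B\ge L^{a_v}$ and $R$ is near $C$, we have $\delta_B=O(1/n)$, and the restriction on $\alpha$ is vacuous because $\alpha_B\le1/L$. In that case the theorem improves the constant of [2] for the same code by the factor $4(1+v)$, and shows that no further improvement is possible. For the spherical code, the constant $1/(2V)$ is the optimal constant of the channel.

**Theorem 2 (transition window).** For each $\eta\in(0,1)$ there are $B_0,K,c>0$ with the following property. Let $B\ge B_0$, $b\le n^{1/5}$ and $|\Delta|\le b^{-2}$. An outer code is allowed. Put
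$$q_\pm=\frac{nC-\log M+\frac12\log n-(1\pm\eta)n\delta_B}{\sqrt{nV}}.$$

(a) Least squares satisfies
$$P[d(\hat s,s^*)\ge\alpha L]\le Q(q_+)+Kn^{-1/2}+Ke^{-cn\alpha}\qquad\text{if }\alpha_B\le\alpha\le1,$$
$$P[\hat s\ne s^*]\le Q(q_+)+Kn^{-1/2}+Ke^{-cr}\qquad\text{if }r\ge Kn\alpha_B.$$

(b) Every decoder satisfies
$$P[\hat s\ne s^*]\ge Q(q_-)-Kn^{-1/2},\qquad P[d(\hat s,s^*)\ge L/4]\ge Q(q_-)-Kn^{-1/2}\log n.$$

**Corollary 3 (sharp section sizes).** Use no outer code.

(a) Fix $\eta\in(0,1)$ and $B\ge B_0(v,\eta)$. Let $n\to\infty$ and $R\to R_0$.

- If $R_0<C-(1+\eta)\delta_B$, least squares makes fewer than $\alpha_BL$ mistakes, except with probability exponentially small in $n$.
- If $C-(1-\eta)\delta_B<R_0\le C$, every decoder makes at least $L/4$ mistakes with probability tending to one.

So a gap $\Delta$ corresponds to sections of size $\Delta^{-a_v+o(1)}$, however long the code is.

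(b) Fix $a>0$, $y\in\mathbb R$ and $\alpha\in(0,1/4]$. Let $L\to\infty$, $B=\lceil L^a\rceil$ and $\Delta\sqrt{n/V}\to y$. Then least squares satisfies
$$P[d(\hat s,s^*)\ge\alpha L]\to\begin{cases}Q(y),&a\ge a_v/2,\\ 1,&a<a_v/2.\end{cases}$$

**Theorem 4 (optimality among all codes).** Use the spherical code with an outer code.

(a) Fix $\epsilon\in(0,1)$ and $a>0$, and let $B\asymp n^a$. For all large $n$, one can choose $L$ and $M$ so that the block error probability is at most $\epsilon$ and
$$\log M\ge nC-\sqrt{nV}\,Q^{-1}(\epsilon)+\tfrac12\log n-O(1+n\delta_B).$$
By (1), $\log M^*-\log M$ is $o(\sqrt n)$ for $a=a_v/2$, and $O(1)$ for $a=a_v$.

(b) There is $R_1<C$, depending only on $v$, with the following property. Let $R_0\in(R_1,C)$, and let $B\to\infty$ with $b=o(n)$. One can choose $L$ and $M$ so that $n^{-1}\log M\to R_0$ and the block error probability is $\exp\{-nE_{\rm sp}(R_0)+o(n)\}$.

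**Scope.** We analyze exact least squares and, as in [1], do not address its computational cost. The lower bounds involving $\delta_B$ concern the two Gaussian ensembles above, not arbitrary dictionaries.

**Method.** The main step is to condition on the projections of all dictionary columns onto $Y$. The union bound over words far from $s^*$ then becomes, up to a small error, a product of $L$ one-section likelihood ratios. The same product serves as a test statistic in the converse, which is why the bounds match.

We borrow the grouping of competitors by their set of mistakes from [1], fractional moments from Gallager [13], and cone geometry from [12]. The change of measure and the $n^{-1/2}$ prefactor follow [9, 10]. The one-section channel also appears in the potential of [6].

**Conventions.** Constants $K,c$ may change from line to line. They depend only on $v$ and on parameters declared fixed, such as $\eta$. Throughout, $B$ is large and $R\le C+1$, so $n\ge b/(C+1)$ is also large. A word $s$ *beats* $s^*$ if $|Y-x_s|\le|Y-x_*|$. In Sections 3 and 5 we condition on $s^*$.

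## 3. Competitors that share many sections with the sent word

**Lemma 5.** Fix $\kappa_0\in(0,1/2]$. There is $\varepsilon_1>0$ such that, for large $B$, $R\le C+\varepsilon_1$ and $\alpha_B\le\alpha\le1$,
$$P[\text{some }s\text{ with }\alpha L\le d(s,s^*)\le(1-\kappa_0)L\text{ beats }s^*]\le Ke^{-cn\alpha}.$$
If $R\le C-\Delta_0$ for a fixed $\Delta_0>0$, the same holds without the upper restriction on $d(s,s^*)$.

*Proof.* Fix a nonempty set $I$ of $k=\beta L$ sections. Let $U$ be the sum of the sent columns in $I$, and let $U'=X_*-U$. Let $\Pi$ project onto the hyperplane orthogonal to $U'$, or onto a fixed hyperplane if $U'=0$. For $0<w<v$, let $\mathcal A$ be the set of $y$ for which the angle between $\Pi y$ and $\Pi U$ has cotangent at least $\sqrt{\beta w}$.

Suppose $s$ differs from $s^*$ exactly on $I$. Wherever $s$ beats $s^*$, the Gaussian density centered at $x_*$ is at most the one centered at $x_s$. Hence
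$$P[Y\in\mathcal A,\ s\text{ beats }s^*]\le P[x_s+Z\in\mathcal A]\le(1+\beta w)^{-(n-2)/2}.$$
For the last step, note that given $U'$, the vector $\Pi U$ is isotropic in dimension $n-1$ and independent of $x_s+Z$. In that dimension, a cap of angular radius $\psi\le\pi/2$ has measure at most $\sin^{n-2}\psi$.

For a small fixed $\varepsilon>0$, let $\mathcal G$ be the event that $|Z|,|X_*|\le(1+\varepsilon)\sqrt n$ and that $|\Pi U|\ge(1-\varepsilon)\sqrt{\beta n}$ for every $I$. Chi-square tail bounds give $P[\mathcal G^c]\le K2^Le^{-cn}$. Since $L\le(C+1)n/b$, this is at most $Ke^{-cn/2}$ for large $B$.

On $\mathcal G$ we have $\Pi Y=\omega\Pi U+\Pi Z$ with $\omega\ge\sqrt v/(1+\varepsilon)$, for both codes. The component $Z_1$ of $Z$ along $\Pi U$ is standard normal. If $\mathcal G$ holds and $Y\notin\mathcal A$, then $\omega|\Pi U|+Z_1<\sqrt{\beta w}\,|Z|$.

It follows that the probability that $\mathcal G$ holds and some word differing exactly on $I$ beats $s^*$ is at most $e^{-n\beta E_1}+e^{-n\beta E_2}$, where
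$$E_1=\frac12\Big(\frac{1-\varepsilon}{1+\varepsilon}\sqrt v-(1+\varepsilon)\sqrt w\Big)_+^2,\qquad E_2=\Big(1-\frac2n\Big)\frac{\log(1+\beta w)}{2\beta}-R.$$

*Small $\beta$.* Take $\sqrt w=(v+2C)/(2\sqrt v)$. By (2),
$$\tfrac12(\sqrt v-\sqrt w)^2=\tfrac w2-C=(\gamma+4\zeta)C.$$
So for sufficiently small $\varepsilon,\varepsilon_1,\beta_1$, we have $E_1,E_2\ge(\gamma+2\zeta)R+\zeta C$ whenever $\beta\le\beta_1$. For $\beta\ge\alpha_B$ there are at most $(e/\beta)^k\le(eB^{\gamma+\zeta})^k$ sets of size $k$. Since $n\beta R=kb$, the range $\alpha\le\beta\le\beta_1$ contributes at most
$$2e^{-\zeta Cn\alpha}\sum_{k\ge1}(eB^{-\zeta})^k\le Ke^{-cn\alpha}.$$

*Remaining $\beta$.* The function $\log(1+\beta v)/(2\beta)$ is strictly decreasing and equals $C$ at $\beta=1$. Choose $w$ close to $v$, and then decrease $\varepsilon$ and $\varepsilon_1$. This gives $E_1,E_2\ge c$ for $\beta_1\le\beta\le1-\kappa_0$. If $R\le C-\Delta_0$, the same procedure works up to $\beta=1$. These sets contribute at most $2^{L+1}e^{-c\beta_1n}$, which is exponentially small in $n$ for large $B$. ∎

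## 4. One section

Let $\xi,g_2,\dots,g_B$ be independent standard normals. For $\mu>0$ and $z\in\mathbb R$, put
$$W=\frac{e^{\mu\xi+\mu^2/2}}B,\qquad W_j=\frac{e^{\mu g_j-\mu^2/2}}B,\qquad A=\sum_{j=2}^BW_j,\qquad t(z)=A+e^zW.$$

**Lemma 6.** (a) There is $\varepsilon_2>0$ such that $|\mu^2-2\rho b|+|z|\le\varepsilon_2b$ implies
$$EA^\theta\le1,\qquad E(e^zW)^\theta\le B^{-\gamma/2},\qquad Et(z)^\theta\le1+B^{-\gamma/2}.$$

(b) Fix $\lambda$ with $0<|\lambda|<\theta/2$. If $B\to\infty$, $\mu^2-2\rho b\to0$ and $z\to0$, then
$$\log Et(z)^\lambda=(\lambda\Psi(\lambda)+o(1))D_B,\qquad \Psi(\lambda)=\frac{(1+\lambda)\Gamma(\theta-\lambda)}{\Gamma(\theta)\Gamma(1-\lambda)}.$$
Note that $\Psi(\lambda)\to1$ as $\lambda\to0$.

*Proof.* (a) We have $EA\le1$, and $x\mapsto x^\theta$ is concave and subadditive. Also
$$E(e^zW)^\theta=\exp\{\theta z-\theta b+\theta(1+\theta)\mu^2/2\},$$
which equals $B^{-\gamma}$ at $z=0$, $\mu^2=2\rho b$. The three bounds follow.

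(b) Let $H(u)=E(1-e^{-uW})$ and $\sigma=H(1)$. We first show that, for $u>0$,
$$H(u)/\sigma\to u^\theta,\qquad H(u)\le K\sigma(u^{\theta/2}+u),\qquad \frac{\sigma\,\Gamma(\theta)}{1+\theta}\sim D_B.\tag{3}$$

Suppose $\rho\le1/3$, so $\theta=1$. Then $EW\sim B^{-\gamma}$ and $H(u)\le uEW$. The ratio $H(u)/EW$ is the mean of $(1-e^{-uW})/W$ under the size-biased law of $W$. Under that law, $\log W$ is normal with mean $(3\rho-1)b+o(1)$ and variance $\mu^2$. So the ratio tends to $u$ if $\rho<1/3$, and to $u/2$ if $\rho=1/3$. This gives (3).

Suppose $\rho>1/3$, so $\theta<1$. The density of $\log W$ at $x$ is
$$(1+o(1))\frac{B^{-\gamma}}{\sqrt{4\pi\rho b}}\,e^{-\theta'x-x^2/(2\mu^2)},\qquad \theta'=\frac b{\mu^2}-\frac12\to\theta,$$
where the $o(1)$ does not depend on $x$. Now (3) follows from dominated convergence, the reflection formula for $\Gamma$, and
$$\int_{\mathbb R}(1-e^{-ue^x})e^{-\theta'x}\,dx=u^{\theta'}\Gamma(1-\theta')/\theta'.$$

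Next put $G(u)=\int_0^uH$. Gaussian tilting gives $B\,E[W_2e^{-uW_2}]=Ee^{-uW}$. Integrating in $u$ and using independence,
$$Ee^{-ut(z)}=\Big(1-\frac{u-G(u)}B\Big)^{B-1}\big(1-H(e^zu)\big).$$

Let $u_0=\sigma^{-1/2}$. Since $\gamma<1$, we have $1/B=o(\sigma)$. For $u\le u_0$ we have $G(u)\le K$, and the first factor is $\exp\{-u+G(u)+O((u+u^2)/B)\}$. Hence
$$\frac{Ee^{-ut(z)}-e^{-u}}\sigma\to e^{-u}\Big(\frac{u^{1+\theta}}{1+\theta}-u^\theta\Big).$$
On $(0,u_0]$ the left side is bounded in absolute value by $Ke^{-u}(u^{\theta/2}+u^2)$.

We insert this into the identity
$$t^\lambda-1=\frac1{\Gamma(-\lambda)}\int_0^\infty u^{-\lambda-1}(e^{-ut}-e^{-u})\,du .$$
For $u>u_0$ we have $Ee^{-ut(z)}\le Ke^{-u_0}Ee^{-ue^zW}$. The integral of $u^{-\lambda-1}Ee^{-ue^zW}$ over this range is at most $K$ if $\lambda>0$. If $\lambda<0$, it is at most $\Gamma(-\lambda)E(e^zW)^\lambda\le B^K$. So the range $u>u_0$ contributes $O(B^Ke^{-u_0/2})=o(\sigma)$. Dominated convergence on the remaining range gives
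$$\frac{Et(z)^\lambda-1}\sigma\to\frac1{\Gamma(-\lambda)}\Big(\frac{\Gamma(1+\theta-\lambda)}{1+\theta}-\Gamma(\theta-\lambda)\Big)=\lambda\Psi(\lambda)\frac{\Gamma(\theta)}{1+\theta}.$$
Together with (3), this proves (b). ∎

## 5. Far competitors and a matching test

Define the information density
$$\imath=nC+\frac{|Y|^2}{2(1+v)}-\frac{|Z|^2}2 .$$
It has the law of a sum of $n$ i.i.d. variables with mean $C$, variance $V$, and a moment generating function that is finite near zero. For the plain code this is immediate. For the spherical code, rotate $x_*$ to $\sqrt v(1,\dots,1)$. The summands are then $C+(v+2\sqrt vZ_k-vZ_k^2)/(2(1+v))$.

Let $\vartheta$ be the angle between $X_*$ and $Y$. Put $J=\imath$ for the plain code and $J=-n\log\sin\vartheta$ for the spherical code. In both cases $J\ge\imath$. To see this in the spherical case, substitute $|Z|^2=|Y|^2-2\sqrt{nv}|Y|\cos\vartheta+nv$ and maximize over $|Y|$. This gives
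$$\imath\le nC+\tfrac n2\big(1-(1+v)\sin^2\vartheta\big)\le-n\log\sin\vartheta,$$
using $1-x\le-\log x$.

Let $\mathcal F$ be the $\sigma$-field generated by $X_*$ and $Z$. Let $\mathcal T_\varepsilon\in\mathcal F$ be the event that $|X_*|^2/n-1$, $|Z|^2/n-1$ and $\langle X_*,Z\rangle/n$ all have absolute value at most $\varepsilon$. Chernoff bounds give
$$P[\mathcal T_\varepsilon^c]\le6e^{-n\varepsilon^2/8}\qquad(0<\varepsilon\le1).\tag{4}$$

Let $\kappa_s=1-d(s,s^*)/L$. Let $\mathrm{Far}$ be the event that some word of the message set with $\kappa_s<\kappa_0$ beats $s^*$. Finally, put
$$g_{\ell j}=\sqrt L\,\frac{\langle X_{\ell j},Y\rangle}{|Y|},\qquad T=\prod_{\ell=1}^L\frac1B\sum_{j=1}^B\exp\{\sqrt{2\rho b}\,g_{\ell j}-\rho b\}.$$

**Lemma 7.** There are $\kappa_0\in(0,1/2]$ and $\varepsilon_0>0$, depending only on $v$, with the following property. For each $\eta\in(0,1)$ there is $\lambda>0$ such that, for large $B$ and $\max(|\Delta|,1/n)\le\varepsilon\le\varepsilon_0$, we have on $\mathcal T_\varepsilon$
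$$P[\mathrm{Far}\mid\mathcal F]\le K\exp\{-\lambda(J-\log M+\tfrac12\log n-n\delta^+)\}.\tag{5}$$
Here $\delta^+=(1+\eta)\delta_B$ if $\varepsilon\le b^{-2}$, and $\delta^+=B^{-\gamma/2}$ otherwise. If $\varepsilon\le b^{-2}$, then on $\mathcal T_\varepsilon$ we also have
$$E[T^{-\lambda}\mid\mathcal F]\le2\exp\{-\lambda(1-\eta)n\delta_B\}.\tag{6}$$

*Proof.* Condition on $\mathcal F$ and assume $\mathcal T_\varepsilon$. Write $X_s=h_sY/|Y|+X_s^\perp$, so that $h_s=L^{-1/2}\sum_\ell g_{\ell s_\ell}$. We have $h_{s^*}=\sqrt{np}(1+O(\varepsilon))$ and $\cos\vartheta=\sqrt p+O(\varepsilon)$.

**Step 1: one competitor.** Given $h_s=h$, the word $s$ beats $s^*$ exactly when $X_s^\perp$ lies in a certain centered ball, possibly empty. Let $F(h)$ be the standard Gaussian measure of this ball in dimension $n-1$. We claim that for some $\mathcal F$-measurable $m=\sqrt{np}(1+O(\varepsilon))$,
$$F(h)\le Kn^{-1/2}e^{-J}e^{mh-m^2/2}\qquad\text{for all }h.\tag{7}$$

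For the plain code, the ball is given by $v|X_s^\perp|^2\le|Z|^2-(|Y|-\sqrt vh)^2$. The variable $\chi'=\chi^2_{n-1}/(1+v)$ has density at most $Kn^{-1/2}$. Hence
$$P[\chi^2_{n-1}\le w]=(1+v)^{-(n-1)/2}E[e^{v\chi'/2};\chi'\le w]\le Kn^{-1/2}e^{-nC+vw/2}.$$
Take $m=\sqrt v|Y|/(1+v)$. Then (7) follows from the identity
$$(|Y|-\sqrt vh)^2=\frac{|Y|^2}{1+v}-2mh+m^2+v(h-m)^2.$$

For the spherical code, the ball is given by $|X_s^\perp|\le h\tan\vartheta$. The density $f(x)\propto x^{n-2}e^{-x^2/2}$ of $\chi_{n-1}$ is log-concave and bounded by an absolute constant. Put $x_0=\sqrt{n-2}\sin\vartheta$ and $m=\sqrt{n-2}\cos\vartheta$. Then
$$f(x_0)=f(\sqrt{n-2})\,(\sin\vartheta)^{n-2}e^{m^2/2},\qquad(\log f)'(x_0)=m\cot\vartheta .$$
Bound $\log f$ by its tangent at $x_0$ and integrate up to $h\tan\vartheta$. This gives $F(h)\le f(x_0)e^{mh-m^2}/(m\cot\vartheta)$, which implies (7).

**Step 2: a conditional union bound.** Given $\mathcal F$, the dictionary is Gaussian, and its components along $Y$ are independent of its components orthogonal to $Y$. So, given $\mathcal F$ and all the $g_{\ell j}$,
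$$X_s^\perp\sim N\big(\kappa_sX_*^\perp,(1-\kappa_s^2)I_{n-1}\big).$$
By Anderson's inequality, moving the mean to zero can only increase the probability of a centered ball. Comparing densities, a word with $\kappa_s\le1/2$ beats $s^*$ with conditional probability at most
$$(1-\kappa_s^2)^{-(n-1)/2}F(h_s)\le e^{n\kappa_s^2}F(h_s).$$
Independently of this, $s$ belongs to the message set with probability $(M-1)/(B^L-1)\le M/B^L$. Therefore
$$P[\mathrm{Far}\mid\mathcal F,g]\le\min\{1,Kn^{-1/2}Me^{-J}S\},\qquad S=\sum_{s:\,\kappa_s<\kappa_0}e^{n\kappa_s^2}\prod_\ell\frac{e^{\mu g_{\ell s_\ell}-\mu^2/2}}B,$$
where $\mu=m/\sqrt L$. Since $\min(1,x)\le x^\lambda$ for $0<\lambda\le1$, it suffices for (5) to prove
$$E[S^\lambda\mid\mathcal F]\le4e^{\lambda n\delta^+}.\tag{8}$$

**Step 3: making the sections independent.** Given $\mathcal F$, the unsent $g_{\ell j}$ are independent standard normals. Independently of them, the sent ones have the law of $\nu+\xi_\ell-\bar\xi$. Here $\nu=h_{s^*}/\sqrt L$, the $\xi_\ell$ are independent standard normals, and $\bar\xi$ is their average.

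The variable $\bar\xi$ is symmetric and independent of $(\xi_\ell-\bar\xi)_\ell$. Let $\phi\ge0$ be nondecreasing in every coordinate, or nonincreasing in every coordinate. Restricting to one sign of $\bar\xi$ gives
$$E\phi\big((\xi_\ell-\bar\xi)_\ell\big)\le2E\phi\big((\xi_\ell)_\ell\big).$$
This applies to $S^\lambda$ and to $T^{-\lambda}$. So, at the cost of a factor 2, we may delete $\bar\xi$. We do so from now on.

The sections are then independent copies of the model of Section 4. Unsent columns have weights $W_j$. The sent column has weight $e^{z_0}W$, where $z_0=\mu(\nu-\mu)$. Since $n/L=b/R$ and $|\Delta|\le\varepsilon$,
$$\mu^2=2\rho b+O(\varepsilon b),\qquad z_0=O(\varepsilon b).$$
Choose $\kappa_0$ and $\varepsilon_0$ so small that Lemma 6(a) applies with $z=z_1:=z_0+\kappa_0b/R$.

**Step 4: moments.** If $s$ agrees with $s^*$ in $k\le\kappa'L$ sections, then
$$n\kappa_s^2\le k\kappa'b/R.\tag{9}$$
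Taking $\kappa'=\kappa_0$ gives $S\le\prod_\ell t_\ell(z_1)$, where $t_\ell$ is the copy of $t$ in section $\ell$. For $0<\lambda\le\theta$, Lemma 6(a) and Jensen's inequality give
$$ES^\lambda\le\exp\{\lambda LB^{-\gamma/2}/\theta\}\le\exp\{\lambda nB^{-\gamma/2}\}.$$
This proves (8) when $\varepsilon>b^{-2}$.

Now let $\varepsilon\le b^{-2}$. Fix $\lambda\in(0,\theta/2)$ with $|\Psi(\pm\lambda)-1|<\eta/2$. Apply (9) with $\kappa'=b^{-2}$ to the words with $\kappa_s\le b^{-2}$, and with $\kappa'=\kappa_0$ to the others. This gives
$$S\le\prod_\ell t_\ell\Big(z_0+\frac1{bR}\Big)+S',\qquad S'=\sum_{I\subseteq[L]:\ |I|>L/b^2}\ \prod_{\ell\in I}e^{z_1}W^{(\ell)}\prod_{\ell\notin I}A^{(\ell)}.$$
By subadditivity and Lemma 6(a),
$$E(S')^\theta\le\sum_{k>L/b^2}\binom LkB^{-\gamma k/2}\le\sum_{k\ge1}(eb^2B^{-\gamma/2})^k\le1.$$
Hence $E(S')^\lambda\le1$.

Both $\mu^2-2\rho b$ and $z_0+1/(bR)$ are $O(1/b)$. Lemma 6(b) holds along every sequence of such parameters, so it holds uniformly over them. Also $LD_B=n\delta_BR/C=(1+o(1))n\delta_B$. So the product has $\lambda$-th moment at most $e^{\lambda(1+\eta)n\delta_B}$. This proves (8).

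For (6), repeat Step 3 with $\mu=\sqrt{2\rho b}$. Then $T$ becomes $\prod_\ell t_\ell(z_0)$ with $z_0=O(1/b)$. Lemma 6(b) with exponent $-\lambda$ gives the bound. ∎

From now on $\kappa_0$ is as in Lemma 7. We decrease $\varepsilon_0$ so that $\varepsilon_0\le\varepsilon_1$.

## 6. Proofs of the main results

### Upper and lower reductions

For $\alpha_B\le\alpha\le1$, the number of words at distance less than $\alpha L$ from a given word is at most
$$(eB/\alpha)^{\alpha L}\le e^{K_0n\alpha},\tag{10}$$
where $K_0\ge C+1$ depends only on $v$.

Assume $R\le C+\varepsilon_0$. The least squares estimate beats $s^*$, so Lemma 5 gives
$$P[d(\hat s,s^*)\ge\alpha L]\le P[\mathrm{Far}]+Ke^{-cn\alpha}.\tag{11}$$
With an outer code, the probability that another message lies at distance less than $\alpha L$ from $s^*$ is at most $e^{-r+K_0n\alpha}$. Taking $\alpha=r/(2K_0n)$ gives
$$P[\hat s\ne s^*]\le P[\mathrm{Far}]+Ke^{-cr}\qquad\text{if }r\ge2K_0n\alpha_B.\tag{12}$$

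**Lemma 8.** Let $T'$ be either $T$ or the constant 1. Let $R\le C+\varepsilon_0$, $j>0$ and $\alpha_B\le\alpha\le1$. Every decoder satisfies
$$P[\hat s\ne s^*]\ge P[\imath-\log T'\le\log M-j]-e^{-j},\tag{13}$$
$$P[d(\hat s,s^*)\ge L/4]\ge P[\imath-\log T'\le\log M-K_0n\alpha-j]-e^{-j}-Ke^{-cn\alpha}.\tag{14}$$

*Proof.* Let $P_0$ be the law under which $Y\sim N(0,(1+v)I_n)$ is independent of the code and the message. Write $Z=Y-x_*$ in the definition of $\imath$. Then $dP/dP_0=e^\imath$. Under $P_0$ the $g_{\ell j}$ are independent standard normals, so $E_0T'=1$.

Let $\mathcal L$ be a list of at most $N$ words computed from $Y$ and the code. Since $T'$ is also a function of $Y$ and the code,
$$P[s^*\in\mathcal L,\ \imath-\log T'\le\tau]\le e^\tau E_0[T'\mathbf 1\{s^*\in\mathcal L\}]\le e^\tau N/M.\tag{15}$$
Taking $\mathcal L=\{\hat s\}$ proves (13).

For (14), let $\tilde s$ minimize $|Y-x_s|$ over the words with $d(s,\hat s)<L/4$. If $d(\hat s,s^*)<L/4$, then $\tilde s$ beats $s^*$ and $d(\tilde s,s^*)<L/2$. By Lemma 5,
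$$P[d(\hat s,s^*)<L/4]\le P[d(\tilde s,s^*)<\alpha L]+Ke^{-cn\alpha}.$$
Now apply (15) and (10) to the list of words at distance less than $\alpha L$ from $\tilde s$. ∎

### Proof of Theorem 1(a)

Let $\Delta_0>0$ be small, depending on $v$ and $\eta$. For $\Delta\ge\Delta_0$ the claim follows from the second part of Lemma 5. For $n\Delta^2<1$ it is trivial once $K$ is large.

Otherwise take $\varepsilon=3\Delta/\sqrt V$. This is admissible in Lemma 7 because $V<1$ and $\Delta_0$ is small. By (4), $P[\mathcal T_\varepsilon^c]\le6e^{-n\Delta^2/V}$.

Put $x=(1-\eta/4)(\Delta-(1+\eta)\delta_B)$. Then $\Delta-\delta^+\ge x$. This is clear when $\varepsilon\le b^{-2}$. When $\varepsilon>b^{-2}$, it holds because $B^{-\gamma/2}\le\eta\Delta/4$ for large $B$.

Use (5), the inequality $J\ge\imath$, and the fact that probabilities are at most 1. For small $u\in[0,\lambda]$ we get
$$P[\mathrm{Far}\cap\mathcal T_\varepsilon]\le KEe^{-u(\imath-nC+nx)}=K\exp\{-n(ux-Vu^2/2+O(u^3))\}.$$
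Take $u=x/V$. The right side becomes $K\exp\{-(1-O(\Delta_0))nx^2/(2V)\}$. Choosing $\Delta_0$ small and applying (11) proves the claim. ∎

### Proof of Theorem 1(b)

Fix $\eta$, and again take $\varepsilon=3\Delta/\sqrt V$. In (14), take $\alpha=\max(\alpha_B,\Delta^{3/2})$ and $j=n\Delta^{3/2}$. Both $n\alpha$ and $j$ are $o(n\Delta)$, and both grow faster than $n\Delta^2$.

If $\varepsilon\le b^{-2}$, take $T'=T$ and use (6) with Markov's inequality. Otherwise take $T'=1$, noting that $\delta_B=o(\Delta)$ in that case. In both cases, on $\mathcal T_\varepsilon$,
$$P[\log T'\ge(1-\eta)n\delta_B-o(n\Delta)\mid\mathcal F]\ge\tfrac12 .$$
Since $\imath$ is $\mathcal F$-measurable, the right side of (14) is at least
$$\tfrac12P[\imath\le nC-nx]-O(e^{-n\Delta^2/V}),\qquad x=\Delta-(1-\eta)\delta_B+o(\Delta).$$

Cramér's moderate deviation theorem gives $P[\imath\le nC-nx]=\exp\{-(1+o(1))nx^2/(2V)\}$ when $0<x\to0$ and $nx^2\to\infty$. Since $x\le(1+o(1))\Delta$, this term dominates. Now let $\eta\to0$. ∎

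### Proof of Theorem 2

Take $\varepsilon=b^{-2}$. By (4), $P[\mathcal T_\varepsilon^c]\le6\exp(-n^{1/5}/8)$. Put
$$\tau_\pm=\log M-\tfrac12\log n+(1\pm\eta)n\delta_B.$$
By the Berry–Esseen theorem, $P[\imath\le\tau_\pm]=Q(q_\pm)+O(n^{-1/2})$. The same theorem shows that $\imath$ lies in any given unit interval with probability $O(n^{-1/2})$. Summing over unit intervals,
$$\sup_\tau Ee^{-\lambda|\imath-\tau|}\le Kn^{-1/2}.$$

By (5),
$$P[\mathrm{Far}]\le P[\mathcal T_\varepsilon^c]+P[\imath\le\tau_+]+KEe^{-\lambda|\imath-\tau_+|}\le Q(q_+)+Kn^{-1/2}.$$
Part (a) follows from (11) and (12).

By (6) and Markov's inequality,
$$P[\imath-\log T>\log M-\tfrac12\log n]\le P[\mathcal T_\varepsilon^c]+P[\imath>\tau_-]+2Ee^{-\lambda|\imath-\tau_-|}.$$
Now (13) with $j=\frac12\log n$ gives the first bound of (b).

For the second bound, repeat this argument with $\eta/2$ in place of $\eta$. Use (14) with $\alpha=\alpha_B+(\log n)/(cn)$, where $c$ is the constant in (14). The last term of (14) is $O(1/n)$. The threshold decreases by $K_0n\alpha\le\eta n\delta_B/2+K\log n$. A shift of $K\log n$ changes the normal probability by $O(n^{-1/2}\log n)$. ∎

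### Proof of Corollary 3

In (a), the first claim is Theorem 1(a) with $\alpha=\alpha_B$. For the second, eventually $|\Delta|\le b^{-2}$, and $q_-\to-\infty$. Theorem 2(b) applies.

In (b), $n\asymp Lb$. If $a\gamma\ge1/2$, then $\sqrt n\,\delta_B=O(b^{-1/2})$, so $q_\pm\to y$. If $a\gamma<1/2$, then $\sqrt n\,\delta_B=L^{1/2-a\gamma+o(1)}$, so $q_-\to-\infty$. Theorem 2 gives both conclusions. ∎

### Proof of Theorem 4

(a) Take $\eta=1/2$ and $L=\lfloor n(C+b^{-2})/b\rfloor$, so that $|\Delta|\le b^{-2}$ for large $n$. Let $M$ be the largest power of two with $q_+\ge Q^{-1}(\epsilon)+K'/\sqrt n$, where $K'$ is a large constant. This $M$ has the stated size.

Since $\log M\le nC+O(\sqrt n)$, we have $r\ge n/(2b^2)$ for large $n$. This grows faster than $n\alpha_B+\log n$. By Theorem 2(a), the block error probability is at most $\epsilon$ when $K'$ is large enough.

(b) We use the following facts from Shannon [12]. When $|x_*|^2=nv$ and $0<R'\le C$,
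$$P[\vartheta\ge\arcsin e^{-R'}]=\exp\{-nE_{\rm sp}(R')+o(n)\}.$$
The function $E_{\rm sp}$ is continuously differentiable, with $E_{\rm sp}(C)=E_{\rm sp}'(C)=0$. No sequence of codes with this power and limiting rate $R'$ has a larger block error exponent. So only the upper bound on the error probability needs proof.

Take $L=\lfloor nC/b\rfloor$, and a power of two $M$ with $\log M=nR_0+O(1)$. Then $\Delta\to0$ and $r=n(C-R_0)+o(n)$. Apply Lemma 7 with $\varepsilon=\varepsilon_0$ and $\eta=1/2$, so that $\delta^+\to0$.

The event $J\le nR'$ implies $\vartheta\ge\arcsin e^{-R'}$. Split according to the value of $J/n$, using a finite partition of $[R_0,C]$ whose mesh is then sent to zero. From (5),
$$\liminf_n\Big(-\frac1n\log P[\mathrm{Far}\cap\mathcal T_{\varepsilon_0}]\Big)\ge\min_{R_0\le R'\le C}\{E_{\rm sp}(R')+\lambda(R'-R_0)\}.$$

Choose $R_1$ so that, on $[R_1,C]$, we have $E_{\rm sp}\le\varepsilon_0^2/8$ and $|E_{\rm sp}'|\le\min(\lambda,c)$, with $c$ from (12). Then the minimum equals $E_{\rm sp}(R_0)$. Both $P[\mathcal T_{\varepsilon_0}^c]$ and $Ke^{-cr}$ are at most $\exp\{-nE_{\rm sp}(R_0)+o(n)\}$. Inequality (12) completes the proof. ∎
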